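\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\renewcommand{\P}{\ensuremath{\mathcal{P}}}
\newcommand{\T}{\ensuremath{\mathcal{T}}}
\newcommand{\MP}{\ensuremath{M_{\P}}}
\newcommand{\CG}{\ensuremath{G_{\P}}}
\newcommand{\Peel}{\ensuremath{\texttt{Peel}}}
\newcommand{\incompatible}{\texttt{incompatible}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}
\title{Simple Compatibility Testing for Phylogenies with Nested Taxa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-labeled tree is a rooted phylogeny in which taxa may sit on internal nodes as well as on leaves. A collection $\P$ of such trees is ancestrally compatible if a single tree retains all of their clusters and ancestor relationships. Deng and Fern\'andez-Baca showed that one can find such a tree, or determine that none exists, in $O(\MP \log^2 \MP)$ time, where $\MP$ is the size of $\P$, whatever the degrees of the nodes. We give a simpler proof of this theorem. We encode $\P$ as a vertex-colored directed graph of linear size, and repeatedly delete a source whose color is unique in its connected component. Correctness rests on one lemma. Apart from the standard data structure for dynamic connectivity, the implementation uses a single table with constant-time updates.
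\end{abstract}

\section{Introduction}

The input to the \emph{ancestral compatibility problem} is a collection $\P = \{\T_1, \dots, \T_k\}$ of rooted trees, called a \emph{profile}, whose nodes are labeled by taxa from overlapping sets. Taxa may be \emph{nested}: a node labeled Felidae, say, may lie above a leaf labeled \emph{Panthera leo}. The task is to find one tree that keeps every cluster and every ancestor relationship of every input tree, or to report that there is none. When only leaves carry labels, this is the classical compatibility problem for rooted trees.

Deng and Fern\'andez-Baca \cite{DFB,DFBjournal} solved the problem in $O(\MP \log^2 \MP)$ time, where $\MP$ counts the nodes and edges of the input trees. Here we give a short proof of their theorem. Like theirs, our algorithm is deterministic, allows arbitrary degrees, and constructs a tree whenever one exists.

\paragraph{Background.}
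Aho et al.\ \cite{Aho} introduced the top-down method for leaf-labeled trees, which recurses on the connected components of an auxiliary graph. Henzinger et al.\ \cite{HKW} accelerated it by maintaining these components dynamically. Daniel and Semple \cite{DS} extended the method to nested taxa, and Berry and Semple \cite{BS} made the extension faster. Their graph has an edge for each pair of siblings, so its size is quadratic in the node degrees. This is a drawback for taxonomies, where degrees can be large.

Deng and Fern\'andez-Baca removed the dependence on degrees, first for leaf-labeled trees \cite{DFBleaf} and then for nested taxa \cite{DFB}. Their proof first makes every input tree fully labeled. It describes a subproblem by a \emph{position}, a vector holding a set of siblings from each input tree, and shows that certain validity conditions pass from a position to its successors. To find the \emph{semi-universal} labels, which form the root for a subproblem, it equips every connected component with a weight, a map and a set of labels. These are divided whenever a component splits, and a weighted halving argument bounds the cost.

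An earlier thesis of Cheng \cite{Cheng} states an $O(h \log^2 h)$ bound, for inputs with $h$ label occurrences, for a version of the problem that also involves divergence dates. We have seen only its abstract, and our comparisons are with the proof in \cite{DFB}.

\paragraph{Our contributions.}
We keep the top-down method and the connectivity data structure of Holm et al.\ \cite{HDT}. The latter, on which \cite{DFB} also relies, is the only result that our proof quotes. We simplify the rest of the argument in two ways.

First, we put the whole profile into one colored directed graph. An arc says that one vertex must lie above another, and a common color says that vertices must be incomparable. The algorithm never consults the input trees again: it just deletes \emph{free} vertices, meaning sources whose color is unique in their component. If $\P$ is ancestrally compatible, then \emph{every} connected vertex set has a free vertex (Lemma~\ref{lm:free}). Hence we need not describe which subproblems arise. Positions, their validity conditions, restricted profiles and the reduction to fully labeled trees are all unnecessary.

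Second, we keep records for one component at a time. When a component splits, the small pieces are taken out of the records and the large piece, which inherits them, is finished first. Each small piece is later entered from scratch. Components therefore need no maps or weights, and all work outside the connectivity structure takes only $O(\MP \log \MP)$ time.

Several ingredients are borrowed. Our graph is a variant of the display graph \cite{BL,DFB}, with labels as separate vertices as in \cite{DFBleaf}, and with colors in place of the sibling edges of \cite{BS}. Free vertices play the part of semi-universal labels; the name comes from work on tree descriptions \cite{BK}. Without its arc directions, the condition of Lemma~\ref{lm:free} says that the coloring is \emph{centered}, and our correctness proof adapts the known correspondence between centered colorings and elimination trees \cite{NOdM}. Mapping nodes to lowest common ancestors is standard (see, e.g., \cite{LRRV}). So is scanning only the small pieces of a split \cite{ES}, and reusing one table for the large piece is a folklore form of that technique.

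\paragraph{Contents.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:graph} defines the colored display graph and proves the lemma on free vertices. The algorithm and its correctness proof are in Section~\ref{sec:test}, and the time bound is in Section~\ref{sec:impl}. Section~\ref{sec:disc} notes some consequences.

\section{Preliminaries}\label{sec:prelims}

All trees are rooted. For nodes $u,v$ of a tree $T$, we write $u \le_T v$ if $u$ is on the path from the root to $v$, and $u <_T v$ if also $u \neq v$. The nodes are \emph{incomparable} if neither $u \le_T v$ nor $v \le_T u$. In a directed graph, a nonempty vertex set is \emph{connected} if it induces a connected subgraph when directions are ignored. A \emph{component} is a maximal connected set.

\paragraph{Semi-labeled trees.}
A \emph{semi-labeled tree} $\T = (T,\phi)$ consists of a tree $T$ and a map $\phi$ from a set $L(\T)$ of \emph{labels} to the nodes of $T$, such that every node with fewer than two children receives a label. The \emph{cluster} of a node $u$ is $X(u) = \{\ell \in L(\T) : u \le_T \phi(\ell)\}$. Clusters are nonempty, and incomparable nodes have disjoint clusters.

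Let $\T = (T,\phi)$ and $\T' = (T',\phi')$ be semi-labeled trees with $L(\T') \subseteq L(\T)$. We say that $\T$ \emph{ancestrally displays} $\T'$ if
\begin{enumerate}[({A}1)]
\item for each node $u$ of $T'$ there is a node $t$ of $T$ with $X(t) \cap L(\T') = X(u)$, and
\item $\phi'(\ell) <_{T'} \phi'(\ell')$ implies $\phi(\ell) <_T \phi(\ell')$, for all $\ell,\ell' \in L(\T')$.
\end{enumerate}
Condition (A1) says that the restriction of $\T$ to $L(\T')$ refines $\T'$. The usual definition also asks that labels on incomparable nodes of $T'$ lie on incomparable nodes of $T$. This follows from (A1): if $\phi(\ell) \le_T \phi(\ell')$, then (A1) for $u = \phi'(\ell)$ gives $\ell' \in X(u)$.

\paragraph{Profiles and ancestral compatibility.}
Fix a profile $\P = \{\T_1,\dots,\T_k\}$ of semi-labeled trees $\T_i = (T_i,\phi_i)$ with disjoint node sets. We call their nodes \emph{input nodes}, and put $L(\P) = \bigcup_i L(\T_i)$. The profile is \emph{ancestrally compatible} if some semi-labeled tree ancestrally displays every $\T_i$. Such a tree is said to ancestrally display $\P$.

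The \emph{size} $\MP$ is the total number of nodes and edges of $T_1,\dots,T_k$. In \cite{DFB} each input node is assumed to have at most one label. We allow several, in which case a node is counted once for each of its labels, since these must be read.

\section{The Colored Display Graph}\label{sec:graph}

The \emph{colored display graph} $\CG$ is a directed graph. Its vertices are the labels in $L(\P)$, the input nodes, and a copy $\bar u$ of each input node $u$ that is not a leaf. Each input node $u$ contributes the arcs
\[
u \to \ell, \qquad \ell \to \bar u, \qquad u \to \bar u, \qquad \bar u \to v,
\]
where $\ell$ ranges over the labels of $u$ and $v$ over the children of $u$. A leaf contributes only arcs of the first kind. Thus the labels of $u$ sit between $u$ and $\bar u$, and different input trees meet only at labels.

Two distinct vertices receive the same \emph{color} exactly when they are sibling input nodes. The graph has $O(\MP)$ vertices and arcs, and one pass over $\P$ builds it. The following is immediate from the construction.

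\begin{observation}\label{obs:paths}
If $u \le_{T_i} v$, then $\CG$ has directed paths from $u$ to $v$ and to each label of $v$. If $u <_{T_i} v$, it also has directed paths from each label of $u$ to $v$ and to each label of $v$.
\end{observation}

\paragraph{Free vertices.}
A vertex $x$ of a connected set $C$ is \emph{free in $C$} if no arc enters $x$ from $C$ and no other vertex of $C$ has the color of $x$.

For example, suppose that one input tree has a node $u$ labeled $a$ with a child $v$ labeled $b$, while another has siblings $w$ and $w'$ labeled $a$ and $b$. The six vertices of
\[
w \to a \to \bar u \to v \to b \leftarrow w'
\]
form a connected set. It has no free vertex, because its only sources, $w$ and $w'$, share a color. By the next lemma, such a set proves incompatibility.

\begin{lemma}\label{lm:free}
If $\P$ is ancestrally compatible, then every connected set $C$ of $\CG$ has a free vertex.
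\end{lemma}

\begin{proof}
Let $(T,\phi)$ ancestrally display $\P$. We first note that $\CG$ is acyclic. A directed walk that avoids labels moves down a single input tree. So a directed cycle would contain a label, and its stretch from one label $\ell$ to the next label $\ell'$ would give $\phi_i(\ell) <_{T_i} \phi_i(\ell')$ for some $i$. By (A2), $\phi(\ell) <_T \phi(\ell')$, which cannot hold all the way around a cycle.

Each input node $u$ has a cluster $X(u)$ in its own tree. Put $X(\ell) = \{\ell\}$ for a label $\ell$, and let $X(\bar u)$ be the union of the clusters of the children of $u$. For each vertex $x$ of $\CG$, let $f(x)$ be the lowest common ancestor of $\phi(X(x))$ in $T$. This map has two properties.
\begin{enumerate}[(a)]
\item \emph{If $x \to y$ is an arc, then $f(x) \le_T f(y)$.} For an arc $\ell \to \bar u$, condition (A2) makes $\phi(\ell)$ a common ancestor of $\phi(X(\bar u))$. For every other arc, $X(x) \supseteq X(y)$.
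\item \emph{If $x \ne y$ have the same color, then $f(x) \not\le_T f(y)$.} Here $x$ and $y$ are siblings in some $T_i$. By (A1), $X(t) \cap L(\T_i) = X(x)$ for some node $t$ of $T$, and so $t \le_T f(x)$. If $f(x) \le_T f(y)$, then $X(y) \subseteq X(t) \cap L(\T_i) = X(x)$, which is impossible for siblings.
\end{enumerate}

Choose $x \in C$ so that $f(x)$ has minimum depth, breaking ties by taking the first such vertex in a topological order of $\CG$. By (a), no arc enters $x$ from $C$.

Now let $y,z \in C$ be adjacent, with $f(y)$ in the subtree of $T$ rooted at $f(x)$. By (a), $f(z)$ is comparable with $f(y)$. Its depth is at least that of $f(x)$, so it lies in the same subtree. Since $C$ is connected, it follows that $f(x) \le_T f(y)$ for all $y \in C$. By (b), no other vertex of $C$ has the color of $x$.
\end{proof}

\section{Testing Ancestral Compatibility}\label{sec:test}

The test moves the vertices of a graph $G$, initially $\CG$, one at a time into a tree $F$, initially a single new node $\rho$. It does so by calling $\Peel(C,\rho)$ (Algorithm~\ref{alg:peel}) for each component $C$ of $\CG$. A call deletes only vertices of its own set, so the components awaiting their turn remain components of $G$.

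\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A component $C$ of the current graph $G$ and a node $p$ of $F$.}
\If{$C$ has no free vertex}{stop the whole test and report \incompatible\;}
Choose any free vertex $x$ of $C$\;
Delete $x$ from $G$, and add it to $F$ as a child of $p$\;
\ForEach{component $D$ of $C \setminus \{x\}$, in any order}{$\Peel(D,x)$\;}
\caption{$\Peel(C,p)$}\label{alg:peel}
\end{algorithm}

If no call fails, then every vertex of $\CG$ becomes a node of $F$. Place each label $\ell$ on the node $\ell$, and leave the other nodes unlabeled. Delete the nodes whose cluster is empty, and then contract each edge joining an unlabeled node to its only child. The resulting semi-labeled tree is the output. This cleanup takes linear time. It changes neither the set of nonempty clusters nor the proper-ancestor relation among labels.

\begin{theorem}\label{thm:correct}
If $\P$ is ancestrally compatible, the test outputs a semi-labeled tree that ancestrally displays $\P$. Otherwise, it reports \incompatible.
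\end{theorem}

\begin{proof}
(i) Suppose that the test outputs a tree. It suffices to verify (A1) and (A2) for $F$ and each $\T_i$.

Let $C_x$ be the component from which $x$ was chosen. By the recursion, $C_x$ is the node set of the subtree of $F$ rooted at $x$. Since $x$ is free in $C_x$, distinct vertices of the same color are incomparable in $F$. Next, consider an arc $x \to y$. As long as both ends are in $G$, they are in the same component and $y$ is not free there. Hence $x$ is deleted first and $y \in C_x$, so $x <_F y$. Thus every directed path of $\CG$ descends in $F$. With Observation~\ref{obs:paths}, this gives (A2).

For (A1), let $u$ be a node of $T_i$, and let $\ell$ label a node $v$ of $T_i$. We claim that $u \le_F \ell$ if and only if $u \le_{T_i} v$. There are three cases, each using Observation~\ref{obs:paths}.
\begin{itemize}
\item If $u \le_{T_i} v$, then $u <_F \ell$.
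\item If $v <_{T_i} u$, then $\ell <_F u$.
\item Otherwise, there are distinct siblings $u' \le_{T_i} u$ and $v' \le_{T_i} v$. Then $u' \le_F u$ and $v' \le_F \ell$. As $u'$ and $v'$ are incomparable in $F$, so are $u$ and $\ell$.
\end{itemize}
This proves the claim, so (A1) holds with $t$ equal to the node $u$ of $F$.

(ii) Suppose that the test reports \incompatible. Since $G$ is always an induced subgraph of $\CG$, it has found a connected set of $\CG$ with no free vertex. By Lemma~\ref{lm:free}, $\P$ is not ancestrally compatible.
\end{proof}

\section{Implementation}\label{sec:impl}

A call to $\Peel$ must find a free vertex and separate the components left by its deletion, without scanning all of $C$. Let $N = O(\MP)$ be the number of vertices of $\CG$. Besides adjacency lists for $G$, we use two data structures.

The first is that of Holm, de Lichtenberg and Thorup \cite[Section~3]{HDT}, or \emph{HDT}. It is deterministic. Starting from $N$ isolated vertices, it supports the insertion and deletion of undirected edges in $O(\log^2 N)$ amortized time. It keeps a spanning forest together with the sizes of its trees, and so reports the number of vertices in the component of a given vertex in $O(\log N)$ time. We insert all arcs of $\CG$, without their directions, and delete each one when it leaves $G$.

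The second is a single \emph{table} that represents a set $A$ of vertices of $G$. It stores $|A|$ and the following:
\begin{itemize}
\item for each vertex, its in-degree in $G$ and whether it belongs to $A$;
\item for each color, a doubly linked list of the members of $A$ with that color;
\item a doubly linked list $Q$ of the members of $A$ that have in-degree zero and are alone in their color list.
\end{itemize}
Each vertex points to its list entries. When a vertex enters or leaves $A$, membership in $Q$ can change only for that vertex and for at most one other, which was or becomes alone in the same color list. When an arc is deleted, it can change only for the head of the arc. Each of these updates therefore takes $O(1)$ time. Whenever $A$ is a component of $G$, the list $Q$ holds exactly its free vertices.

The argument $C$ is passed to $\Peel$ through the table, according to the following invariant.
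\begin{description}
\item[INV:] $A = C$ when $\Peel(C,p)$ begins, and $A = \emptyset$ when it returns.
\end{description}
At the top level, we find the components of $\CG$ by graph search and insert each into the empty table just before its call. A call then proceeds as follows.
\begin{enumerate}
\item Let $s = |A|$. If $Q$ is empty, report \incompatible. Otherwise, take $x \in Q$, attach it to $p$, remove it from $A$, and delete it from $G$ along with its arcs, all of which are outgoing.
\item Call a component of $C \setminus \{x\}$ \emph{small} if it has at most $s/2$ vertices. Consider the former out-neighbors $y$ of $x$ in turn. If $y$ is still in $A$ and HDT reports that its component is small, list that component by a graph search from $y$, ignoring directions, and remove its vertices from $A$.
\item If $A \neq \emptyset$, recurse on $A$.
\item For each small component in turn, insert its vertices into $A$ and recurse on it.
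\end{enumerate}
Since $C$ is connected, every component of $C \setminus \{x\}$ contains a former neighbor of $x$. Step~2 thus removes exactly the small components. At most one component is not small, so after Step~2 the set $A$ is either that component or empty. By induction on $|C|$, each recursive call in Steps~3 and~4 starts with the correct table and leaves it empty. This proves INV.

Over the whole test, each arc causes one insertion, at most one deletion and at most one size query in HDT. These take $O(\MP \log^2 \MP)$ time in total.

The remaining work in a call, apart from recursion, is $O(1 + \deg x)$ for the chosen vertex $x$, plus $O(1 + \deg z)$ for each vertex $z$ of a small component. Here $\deg$ counts the incident arcs in $\CG$. Each vertex is chosen at most once. The sets $C$ that contain a given vertex $z$ are nested, and their size drops by at least half each time $z$ falls into a small component. This happens at most $\log_2 N$ times. The remaining work therefore totals
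\[
O\Bigl(\log N \cdot \sum_{z} (1 + \deg z)\Bigr) = O(\MP \log \MP).
\]
Together with Theorem~\ref{thm:correct}, this proves the theorem of Deng and Fern\'andez-Baca.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a profile $\P$ of semi-labeled trees, runs in $O(\MP \log^2 \MP)$ time and either returns a semi-labeled tree that ancestrally displays $\P$ or correctly reports that none exists.
\end{theorem}

\section{Discussion}\label{sec:disc}

The proof also gives a characterization: $\P$ is ancestrally compatible if and only if every connected set of $\CG$ has a free vertex. When the test fails, the set $A$ is a certificate of incompatibility that can be checked in linear time. When it succeeds, the output has at most one label per node. It may therefore differ from the tree built in \cite{DFB}, which places all semi-universal labels of a position on one node.

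Outside the connectivity structure, the test uses $O(\MP \log \MP)$ time. It also uses only $O(\MP)$ space there, since the small components awaiting their calls are disjoint. Thorup's version of the structure \cite{Thorup} thus gives linear space overall, as it does in \cite{DFB}. Wulff-Nilsen's deterministic structure \cite{WN} also stores component sizes, and has amortized update time $O(\log^2 N/\log\log N)$. Substituting it, as Fern\'andez-Baca and Liu \cite{FBL} suggest for the related agreement problem, lowers the bound of Theorem~\ref{thm:main} to $O(\MP \log^2 \MP / \log\log \MP)$. We do not know whether near-linear time can be reached without dynamic connectivity.

\end{document}
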